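\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\res}{\mathsf{res}}
\DeclareMathOperator{\ev}{\mathsf{ev}}
\DeclareMathOperator{\rk}{\mathrm{rk}}
\DeclareMathOperator{\coker}{\mathrm{coker}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kG}{\mathcal{G}}
\newcommand{\kS}{\mathcal{S}}
\newcommand{\kU}{\mathcal{U}}
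\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\lar}{\longrightarrow}

\begin{document}

\title[General vector bundles and tensor products]{General vector bundles on curves and the cohomology of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an arbitrary vector bundle of rank $r$ on a smooth projective curve. We compute the cohomology of $V\otimes E$ for a general bundle $V$ of rank $n>\max(r,r^2/4)$ with any prescribed determinant. It depends only on the Harder--Narasimhan polygon of $E$. If the rank and the degree of $V$ are coprime, then $r^2/4$ can be replaced by $r^{3/2}/2$. The same method gives an exact version of the asymptotic formula of Crawley-Boevey and Fei for homomorphisms from a general module to a fixed one.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $C$ be a smooth projective curve of genus $g\ge 2$ over an algebraically closed field of characteristic zero, and let $E$ be a vector bundle of rank $r$ on $C$. If $V$ is a vector bundle of rank $n$ and degree $d$ and $F\subseteq E$ is a subbundle, then
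\[
h^0(V\otimes E)\ \ge\ \chi(V\otimes F)=n\deg(F)+\bigl(d+n(1-g)\bigr)\rk(F).
\]
The problem studied in this article is whether the best of these lower bounds is attained for a general $V$:
\begin{equation}\label{E:main}
h^0(V\otimes E)=\max_{0\subseteq F\subseteq E}\chi(V\otimes F).
\end{equation}
For semistable $E$, equality (\ref{E:main}) says that $V\otimes E$ has \emph{natural cohomology}, i.e.~that one of the groups $H^0(V\otimes E)$ and $H^1(V\otimes E)$ vanishes. In the language of \cite{HHN}, it determines which twisted Brill--Noether loci of $E$ are proper subsets of the moduli space.

By a theorem of Hirschowitz (see \cite{RT}), equality (\ref{E:main}) holds if $E$ is general as well. For special $E$ it can fail: Raynaud \cite{Ra} constructed semistable counterexamples with $n=1$. For an arbitrary semistable $E$, the literature concentrates on the case $\chi(V\otimes E)=0$, which governs the base points of generalized theta functions. In that case Faltings \cite{Fa} proved (\ref{E:main}) for suitable large $n$. The effective version due to Popa and Roth \cite{PR}, see also \cite{Po}, requires $n$ of order $r^2$ if $E$ has degree zero, and of order $r^3$ if its rank and degree are coprime. For $\deg(E)=0$ and $d=n(g-1)$ it was recently shown that $n\ge\max\bigl(2,(r-1)/2\bigr)$ is enough \cite[Corollary 5.4]{Lin}.

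In all these results about arbitrary $E$, the pair $(n,d)$ is a large multiple of a fixed vector. The dimension counts of \cite{PR} could also be carried out for other slopes. However, we know of no statement in the literature which covers all degrees $d$, for instance those prime to $n$. Our first result does so.

\medskip
\noindent
\textbf{Theorem A}. Let $E$ be any vector bundle of rank $r$ on $C$, let $\Lambda$ be any line bundle of degree $d$, and let $n>r$. Assume that
\begin{equation}\label{E:bounds}
n>\frac{r^2}{4}\qquad\text{or}\qquad n^2>\gcd(n,d)\,\frac{r^3}{4}.
\end{equation}
Then (\ref{E:main}) holds for a general stable bundle $V$ of rank $n$ and determinant $\Lambda$.

\medskip
\noindent
The bound is best when $n$ and $d$ are coprime, where it reads $n>\frac12 r^{3/2}$. Away from the slope at which the Euler characteristic vanishes, the exponent $3/2$ persists in every degree.

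\medskip
\noindent
\textbf{Theorem B}. Let $E$ be semistable of rank $r$ and let $n>\max\bigl(3r,\frac32 r^{3/2}\bigr)$. Let $V$ be a general stable bundle of rank $n$ with any prescribed determinant. If $\chi(V\otimes E)<0$, then $H^0(V\otimes E)=0$. If $\chi(V\otimes E)>0$, then $H^1(V\otimes E)=0$.

\medskip
\noindent
As an application, we determine the syzygies of a general bundle of large rank on any linearly normal curve of degree at least $2g+1$, see Corollary \ref{C:syz}. We do not claim that the bounds in Theorems A and B are optimal. The problem of finding the exact range of validity of (\ref{E:main}) is not solved here.

Formula (\ref{E:main}) has a counterpart in representation theory. Let $A$ be a basic finite dimensional algebra with a complete set of primitive orthogonal idempotents $e_1,\dots,e_s$. To $\theta\in\ZZ^s$ one attaches the projective modules
\[
P_\pm=\bigoplus_{j}(Ae_j)^{\max(\pm\theta_j,0)}.
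\]
Following Derksen and Fei \cite{DF}, for a finite dimensional module $M$ we denote by $\hom(\theta,M)$ the dimension of $\Hom_A(\coker(\partial),M)$, where $\partial:P_-\to P_+$ is general. We view $\theta$ as a linear form on dimension vectors. Then
\[
\lim_{m\to\infty}\frac{\hom(m\theta,M)}{m}=\max_{F\subseteq M}\theta(\udim F).
\]
This is due to Crawley-Boevey \cite{CB} for quivers and to Fei \cite{Fei} in general. Effective bounds on $m$ for semistable representations of quivers can be found in \cite{DM,BDF}. We show that outside an explicit finite set of hyperplanes no limit is needed.

\medskip
\noindent
\textbf{Theorem C}. Let $c=\max_j\dim(e_jM)$. Assume that $\theta(x)\ne0$ for every non-zero $x\in\ZZ^s$ with $0\le x\le c\cdot\udim M$. Then
\[
\hom(\theta,M)=\max_{F\subseteq M}\theta(\udim F).
\]

\medskip
\noindent
\textbf{Notations and terminology}.

\smallskip
\noindent
$-$ The ground field $\kk$ is algebraically closed of characteristic zero. It is enlarged during the proof of Theorem A, so we prove that theorem for all such fields at once.

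\smallskip
\noindent
$-$ $\Omega$ is the canonical bundle of $C$, and $F|_x$ is the fiber of a bundle $F$ at a point $x$.

\smallskip
\noindent
$-$ Once $n$ and $d$ are fixed, we put $m=\gcd(n,d)$, $n_0=n/m$ and $d_0=d/m$.

\smallskip
\noindent
$-$ Inequalities between integer vectors are understood componentwise.

\medskip
\noindent
\textbf{Plan of the paper and overview of the method}.

\smallskip
\noindent
In Section \ref{S:Hecke} we obtain the bundles $V$ by elementary transformations of a fixed bundle at $N$ points. They are parametrized by $(\PP^{n-1})^N$, which carries an action of $\GL_n$. The groups $H^0(V\otimes E)$ and $H^1(V\otimes E)^*$ form two sheaves on this variety, and the absolute values of their degrees add up to at most $r$.

Sections of $V\otimes E$ span a subbundle of $E$. If this subbundle does not move with $V$, a tangent space argument reduces (\ref{E:main}) to a bundle of smaller rank. If it moves, it defines a rational map to a Grassmannian. We bound the degree of this map from above in terms of $r$. On the other hand, the center of $\GL_n$ forces this degree to be divisible by $n_0$. In Section \ref{S:proof} we compare the two facts for $H^0$ and $H^1$ simultaneously, which yields the exponent $3/2$. Section \ref{S:appl} contains Theorem B and the application to syzygies. Theorem C is proven in Section \ref{S:alg}.

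Several ingredients are known. Tangent space arguments of the above kind occur in \cite{Ra,Fa,CB}. The lines in the factors of $(\PP^{n-1})^N$ are the Hecke curves of Narasimhan and Ramanan \cite{NR}. Central weights of equivariant line bundles were used by Drezet and Narasimhan \cite{DN}. Degrees of kernel and cokernel sheaves of a matrix of linear forms were studied by Eisenbud and Harris \cite{EH}. The divisibility of ranks by $m$ in Step 4 below is an analogue of the regularity lemma of Ivanyos, Qiao and Subrahmanyam \cite{IQS}, on which \cite{DM} relies.

\section{Some preliminaries on vector bundles and equivariant sheaves}

\subsection{Generic cohomology}
Fix $n\ge2$ and a line bundle $\Lambda$ of degree $d$. For a vector bundle $E$ put
\[
h(E)=\min_V h^0(V\otimes E),\qquad f(E)=\max_{F\subseteq E}\chi(V\otimes F),
\]
where $V$ runs over \emph{all} vector bundles of rank $n$ and determinant $\Lambda$. Any two such bundles are members of one irreducible family of such bundles, and stability is an open condition. By semicontinuity, $h(E)$ is therefore the value of $h^0(V\otimes E)$ at a general stable $V$. Likewise, if $H^1(V\otimes E)$ vanishes for one $V$, then it vanishes for a general stable $V$. We always have $h(E)\ge f(E)$, and (\ref{E:main}) is the equality $h(E)=f(E)$.

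\begin{lemma}\label{L:HN}
Let $E_1,\dots,E_t$ be the Harder--Narasimhan factors of $E$. Then
\[
f(E)=\sum_i\max\bigl(0,\chi(V\otimes E_i)\bigr).
\]
The numbers $h(E)$ and $f(E)$ do not change when $\kk$ is replaced by an algebraically closed extension.
\end{lemma}

\begin{proof}
A subbundle $F\subseteq E$ induces subsheaves $F_i\subseteq E_i$. Since $E_i$ is semistable, we have $\chi(V\otimes F_i)\le\max\bigl(0,\chi(V\otimes E_i)\bigr)$. Equality holds for all $i$ if $F$ is a suitable term of the Harder--Narasimhan filtration. This filtration and the moduli space of stable bundles are compatible with field extensions, which gives the second claim.
\end{proof}

\subsection{Equivariant sheaves on products of projective spaces}
Let $W$ be a vector space of dimension $n\ge2$ over an algebraically closed field. Let $P$ be the product of $N$ copies of the projective space of one-dimensional quotients of $W$, and let $W\otimes\kO\to\kO_i(1)$ be the $i$-th tautological quotient. Then $\Pic(P)=\ZZ^N$. For a non-zero torsion free sheaf $\kF$ with $c_1(\kF)=(l_1,\dots,l_N)$ we put
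\[
\mu(\kF)=\frac{l_1+\dots+l_N}{N\rk(\kF)}.
\]
Up to a positive factor, this is the slope with respect to $\kO(1,\dots,1)$. In particular, $\kF$ has a unique maximal destabilizing subsheaf, and that subsheaf is semistable \cite[Section 1.6]{HL}.

\begin{definition}
A torsion free $\GL(W)$--equivariant sheaf $\kF$ on $P$ is \emph{admissible of weight $w$ and degree $l$} if each scalar $t$ acts on it by $t^w$ and $c_1(\kF)=(l,\dots,l)$. In that case $\mu(\kF)=l/\rk(\kF)$.
\end{definition}

\begin{lemma}\label{L:congr}
If $\kF$ is admissible of weight $w$ and degree $l$, then
\[
w\rk(\kF)\equiv Nl \pmod n.
\]
\end{lemma}

\begin{proof}
The line bundle $\det(\kF)\cong\kO(l,\dots,l)$ has two linearizations. The one induced by $\kF$ has weight $w\rk(\kF)$, and the tautological one has weight $Nl$. As $P$ is projective and connected, they differ by a character of $\GL(W)$. Such a character is a power of the determinant, so its weight is divisible by $n$.
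\end{proof}

\begin{lemma}\label{L:const}
Let $\kG$ be a subsheaf of a trivial bundle $B\otimes\kO$ on a product of projective spaces. Then $c_1(\kG)\le0$. If $c_1(\kG)=0$, then the fiber of $\kG$ at a general point is a fixed subspace of $B$.
\end{lemma}

\begin{proof}
The inclusion gives a non-zero morphism $\det(\kG)\to\bigwedge^{\rk(\kG)}B\otimes\kO$, whose components are the Pl\"ucker coordinates of the general fiber. Hence $c_1(\kG)\le0$. If $\det(\kG)$ is trivial, these coordinates are constant.
\end{proof}

\section{Elementary transformations and residues}\label{S:Hecke}

In this section $E$ is a vector bundle of rank $r$ with $0<r<n$.

\subsection{A symmetric family of vector bundles}
Choose a line bundle $L$ on $C$ of such large degree that $H^1(L\otimes E)=0$ and $L^n\otimes\Lambda^{-1}$ has degree $N\ge n^2g+2g$. In particular, $L^n\otimes\Lambda^{-1}$ is very ample. Since $N=n\deg(L)-d$, we have
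\begin{equation}\label{E:gcd}
\gcd(N,n)=m.
\end{equation}
Let $S\subset C^N$ be the variety of ordered tuples of distinct points whose sum lies in $|L^n\otimes\Lambda^{-1}|$. It is irreducible, because the monodromy group of the hyperplane sections of a curve is the full symmetric group \cite[Chapter III, \S1]{ACGH}.

Let $K$ be an algebraic closure of $\kk(S)$ and let $x_1,\dots,x_N\in C(K)$ be the coordinates of the generic point of $S$. The symmetric group acts on $\kk(S)$. Hence \emph{every permutation of the points $x_i$ is induced by an automorphism of $K$ over $\kk$}. In particular, no $x_i$ lies in $C(\kk)$. From now on we work over $K$ and put $D=x_1+\dots+x_N$.

Let $W=K^n$ and let $P$ be as above. We represent a point $p\in P$ by non-zero linear forms $c_1,\dots,c_N\in W^*$ and define
\[
V_p=\ker\Bigl(W\otimes L\xrightarrow{\,(c_i)\,}\bigoplus_{i=1}^N L|_{x_i}\Bigr).
\]
This is a vector bundle of rank $n$ and determinant $L^n(-D)\cong\Lambda$. For any vector bundle $F$ on $C_K$ we have the following descriptions.
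\begin{itemize}
\item The space $H^0(V_p\otimes F)=\Hom(V_p^\vee,F)$ consists of those $u\in W\otimes H^0(L\otimes F)$ which satisfy $c_i\bigl(u(x_i)\bigr)=0$ for all $i$.
\item The space $H^1(V_p\otimes F)^*=\Hom(F,V_p^\vee\otimes\Omega)$ consists of those
\[
v\in W^*\otimes H^0\bigl((L\otimes F)^\vee\otimes\Omega(D)\bigr)
\]
whose residues have the form $\res_{x_i}(v)=c_i\otimes v_i$ with $v_i\in(L\otimes F)|_{x_i}^*$.
\end{itemize}

\begin{proposition}\label{P:Petri}
Let $F$ be a vector bundle of rank less than $n$ on $C_K$, and let $p\in P$ be general. Then $v\circ u=0$ for all $u\in\Hom(V_p^\vee,F)$ and $v\in\Hom(F,V_p^\vee\otimes\Omega)$.
\end{proposition}

\begin{proof}
Contracting $u$ and $v$ along $L\otimes F$, we get a one-form $\varphi$ with values in $W\otimes W^*=\End(W)$. It is the transpose of $v\circ u$ away from $D$, so we have to prove that $\varphi=0$. Its poles are at most simple and lie in $D$, and
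\[
\res_{x_i}(\varphi)=w_i\otimes c_i,\qquad\text{where}\quad w_i=\langle u(x_i),v_i\rangle\in W.
\]

We first show that $w_i=0$. Near a general point $p$, the spaces $H^0(V_p\otimes F)$ form a subbundle of $W\otimes H^0(L\otimes F)\otimes\kO$. Hence $u$ extends to $u+\varepsilon u'$ when $c_i$ is deformed to $c_i+\varepsilon c'$, for any $c'\in W^*$. This means that
\[
c_i\bigl(u'(x_i)\bigr)=-c'\bigl(u(x_i)\bigr)\qquad\text{and}\qquad c_j\bigl(u'(x_j)\bigr)=0\quad\text{for }j\ne i.
\]
The full contraction of $u'$ with $v$ is a scalar one-form, and the sum of its residues equals $-c'(w_i)$. By the residue theorem, $c'(w_i)=0$ for all $c'$. Thus $w_i=0$ for all $i$, and $\varphi\in\End(W)\otimes H^0(\Omega)$.

Next, let $w\in\ker(c_i)$. Then $v(w)$ is regular at $x_i$, whereas $c_i(u)$ vanishes there. Hence $c_i\bigl(\varphi(w)\bigr)=\langle c_i(u),v(w)\rangle$ vanishes at $x_i$. In other words,
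\begin{equation}\label{E:pres}
\varphi(x_i)\ \text{preserves the hyperplane}\ \ker(c_i)\quad\text{for all } i.
\end{equation}

We claim that for general $p$, the linear conditions (\ref{E:pres}) have no non-zero solution in the space $\bigl(\End(W)/K\cdot\mathrm{id}\bigr)\otimes H^0(\Omega)$. This is an open property, so it is enough to find one such $p$. We choose the forms $c_i$ one at a time. A non-zero solution of the conditions imposed so far vanishes at no more than $2g-2$ points. At any other unused point $x_i$ its value is a non-scalar endomorphism, so there is a hyperplane which it does not preserve. This choice of $c_i$ lowers the dimension of the solution space. That dimension was initially less than $n^2g$, and $N\ge n^2g+2g$, so the claim follows.

Therefore $\varphi=\mathrm{id}\otimes\omega$ for some $\omega\in H^0(\Omega)$. The rank of $\varphi$ is at most $\rk(F)<n$, hence $\omega=0$.
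\end{proof}

\subsection{The two cohomology sheaves}\label{SS:sheaves}
Evaluation at the points $x_i$ defines an equivariant morphism of vector bundles on $P$:
\[
\Phi:\ W\otimes H^0(L\otimes E)\otimes\kO\lar\bigoplus_{i=1}^N(L\otimes E)|_{x_i}\otimes\kO_i(1).
\]
Since $H^1(L\otimes E)=0$, the kernel and the cokernel of $\Phi$ at a point $p$ are $H^0(V_p\otimes E)$ and $H^1(V_p\otimes E)$. Put
\[
\kU=\ker(\Phi),\qquad \kU'=\ker(\Phi^\vee)=\coker(\Phi)^\vee,
\]
and abbreviate
\[
H=H^0(L\otimes E),\qquad H'=H^0\bigl((L\otimes E)^\vee\otimes\Omega(D)\bigr).
\]
By Serre duality, the map $\res:H'\to\bigoplus_i(L\otimes E)|^*_{x_i}$ is an isomorphism onto the annihilator of $H$. Using $\res^{-1}$ and the inclusions $\kO_i(-1)\subset W^*\otimes\kO$, we get equivariant embeddings
\begin{equation}\label{E:emb}
\kU\subseteq W\otimes H\otimes\kO,\qquad \kU'\subseteq W^*\otimes H'\otimes\kO.
\end{equation}
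On general fibers they agree with the descriptions preceding Proposition \ref{P:Petri}. Below we compose $\res^{-1}$ with the evaluation $\ev_y$ at a further point, as is done in the construction of classical $r$--matrices in \cite{Pol,BH}.

Let $\tau$ be an automorphism of $K$ over $\kk$ which permutes the points $x_i$. Combining $\tau$ with the corresponding permutation of the factors, we get a semilinear automorphism of $P$. We call such automorphisms \emph{symmetries}. They preserve $\mu$ and act on $\Pic(P)=\ZZ^N$ through the full symmetric group. Since $C$, $E$ and $L$ are defined over $\kk$, they also preserve $\Phi$ and the embeddings (\ref{E:emb}).

\begin{lemma}\label{L:degrees}
The sheaves $\kU$ and $\kU'$ are admissible of weights $1$ and $-1$. Their degrees $-b$ and $-b'$ satisfy $b,b'\ge0$ and $b+b'\le r$.
\end{lemma}

\begin{proof}
The weights can be read off from (\ref{E:emb}). The first Chern classes are invariant under the symmetries, so both sheaves are admissible. By Lemma \ref{L:const} we have $b,b'\ge0$. The class $c_1\bigl(\coker(\Phi)\bigr)=(r-b,\dots,r-b)$ is the sum of $(b',\dots,b')$ and the first Chern class of the torsion subsheaf of $\coker(\Phi)$. The latter class is effective or zero, hence $b'\le r-b$.
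\end{proof}

\section{From equivariant sheaves to the cohomology of tensor products}\label{S:proof}

\begin{proposition}\label{P:key}
Assume that $n>r$ and that (\ref{E:bounds}) holds. Assume also that $H^0(V\otimes E)$ and $H^1(V\otimes E)$ are both non-zero for a general $V$. Then, over the field $K$, one of the following statements is true.
\begin{enumerate}
\item[(i)] $E$ has a non-zero subbundle $F$ with $H^1(V_p\otimes F)=0$ for general $p$.
\item[(ii)] $E$ has a non-zero quotient bundle $Q$ with $H^0(V_p\otimes Q)=0$ for general $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
By semicontinuity, $\kU$ and $\kU'$ are non-zero. We proceed in four steps.

\medskip
\noindent
\underline{Step 1}. Let $\kS\subseteq\kU$ and $\kS'\subseteq\kU'$ be the maximal destabilizing subsheaves. Being unique, they are preserved by $\GL(W)$ and by the symmetries. So they are admissible of weights $1$ and $-1$. Denote their ranks by $q$, $q'$ and their degrees by $-a$, $-a'$. From
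\[
0\le \frac aq\le \frac{b}{\rk(\kU)}
\]
we get $0\le a\le b$, and similarly $0\le a'\le b'$. Lemmas \ref{L:degrees} and \ref{L:congr} now give
\begin{equation}\label{E:step1}
a+a'\le r,\qquad q\equiv-Na \pmod n,\qquad q'\equiv Na'\pmod n.
\end{equation}

\medskip
\noindent
\underline{Step 2}. Let $B\subseteq H$ and $B'\subseteq H'$ be the smallest subspaces such that
\[
\kS\subseteq W\otimes B\otimes\kO\qquad\text{and}\qquad \kS'\subseteq W^*\otimes B'\otimes\kO.
\]
Let $F\subseteq E$ be the subbundle for which $B$ generically generates $L\otimes F$. Let $Q$ be the quotient bundle of $E$ for which $B'$ generically generates $(L\otimes Q)^\vee\otimes\Omega(D)$. Both $F$ and $Q$ are non-zero. The set $C(\kk)$ is infinite, so we can choose $y\in C(\kk)$ at which $B$ and $B'$ generate these two bundles. Note that $y\notin D$. Put
\begin{align*}
\kG&=\mathrm{im}\bigl(\kS\otimes W^*\lar H\otimes\kO\xrightarrow{\ev_y}(L\otimes E)|_y\otimes\kO\bigr),\\
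\kG'&=\mathrm{im}\bigl(\kS'\otimes W\lar H'\otimes\kO\xrightarrow{\ev_y}\bigl((L\otimes E)^\vee\otimes\Omega\bigr)|_y\otimes\kO\bigr).
\end{align*}
These sheaves are non-zero and equivariant of weight $0$. As $y$ is defined over $\kk$, they are preserved by the symmetries, hence admissible. Denote their ranks by $\rho$, $\rho'$ and their degrees by $-\delta$, $-\delta'$. We have $\delta,\delta'\ge0$ by Lemma \ref{L:const}.

By Lemma \ref{L:congr}, $n$ divides $N\delta$ and $N\delta'$. In view of (\ref{E:gcd}), this means that
\begin{equation}\label{E:div}
n_0\mid\delta\qquad\text{and}\qquad n_0\mid\delta'.
\end{equation}
The sheaves $\kS\otimes W^*\cong\kS^{\oplus n}$ and $\kS'\otimes W$ are semistable. So their quotients satisfy $\mu(\kG)\ge\mu(\kS)$ and $\mu(\kG')\ge\mu(\kS')$, that is,
\begin{equation}\label{E:slope}
\delta q\le\rho a\qquad\text{and}\qquad\delta'q'\le\rho'a'.
\end{equation}
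Finally, Proposition \ref{P:Petri} applied to $E$ shows that the general fibers of $\kG$ and $\kG'$ annihilate each other. Hence
\begin{equation}\label{E:ranks}
\rho+\rho'\le r.
\end{equation}

\medskip
\noindent
\underline{Step 3}. Suppose that $\delta=0$. By Lemma \ref{L:const}, the general fiber of $\kG$ is a fixed subspace of $(L\otimes E)|_y$. By the minimality of $B$, the general fibers of $\kG$ together span $\ev_y(B)=(L\otimes F)|_y$. So each of them equals $(L\otimes F)|_y$.

For general $p$, the fiber of $\kS$ at $p$ is thus a space of morphisms $V_p^\vee\to F$ whose images generically generate $F$. By Proposition \ref{P:Petri} applied to $F$, any morphism $F\to V_p^\vee\otimes\Omega$ vanishes on these images, and is therefore zero. This is statement (i).

Suppose that $\delta'=0$. In the same way, the general fiber of $\kS'$ is a space of morphisms $Q\to V_p^\vee\otimes\Omega$ with zero common kernel. By Proposition \ref{P:Petri} applied to $Q$, the image of any morphism $V_p^\vee\to Q$ lies in this common kernel. This is statement (ii).

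\medskip
\noindent
\underline{Step 4}. It remains to exclude the case where $\delta$ and $\delta'$ are both positive. Then (\ref{E:div}) and (\ref{E:slope}) give
\begin{equation}\label{E:both}
n_0q\le\rho a\qquad\text{and}\qquad n_0q'\le\rho'a'.
\end{equation}
In particular, $a,a'>0$. By the congruences in (\ref{E:step1}), the positive integer $aq'+a'q$ is divisible by $n$. Using (\ref{E:both}), (\ref{E:ranks}) and $a+a'\le r$, we get
\[
\frac{n^2}{m}=n_0n\le n_0(aq'+a'q)\le aa'(\rho'+\rho)\le\frac{r^3}{4}.
\]
The same congruences and (\ref{E:gcd}) show that $m$ divides $q$ and $q'$. Hence
\[
n^2\le(n_0q)(n_0q')\le(\rho\rho')(aa')\le\frac{r^4}{16}.
\]
So both inequalities in (\ref{E:bounds}) fail, contrary to our assumption.
\end{proof}

\noindent
\emph{Proof of Theorem A}. We show that $h(E)\le f(E)$ by induction on $r$, for all ground fields simultaneously. The hypotheses remain valid when $r$ decreases, and the case $r=0$ is trivial.

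If $H^0(V\otimes E)=0$ for a general $V$, then $h(E)=0\le f(E)$. If $H^1(V\otimes E)=0$ for a general $V$, then $h(E)=\chi(V\otimes E)\le f(E)$. Otherwise Proposition \ref{P:key} applies. By Lemma \ref{L:HN}, it is enough to prove the inequality over $K$.

In case (i), we have $H^1(V\otimes F)=0$ for a general $V$. The long exact cohomology sequence and the induction hypothesis over $K$ give
\[
h(E)=\chi(V\otimes F)+h(E/F)=\chi(V\otimes F)+f(E/F)\le f(E).
\]
In case (ii), we have $H^0(V\otimes Q)=0$ for a general $V$. With $E'=\ker(E\to Q)$ we get $h(E)=h(E')=f(E')\le f(E)$. \qed

\section{Semistable bundles and syzygies}\label{S:appl}

\subsection{Reduction to coprime rank and degree}
We deduce Theorem B by writing $(n,d)$ as a sum of two primitive vectors.

\medskip
\noindent
\emph{Proof of Theorem B}. Put $T=\max\bigl(r,\frac12r^{3/2}\bigr)$, so that $n>3T$. If $n_0>T$, then $nn_0>r^3/4$, and the claim follows from Theorem A and Lemma \ref{L:HN}.

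Assume that $n_0\le T$. Since $n_0$ and $d_0$ are coprime, there are integers $n_1$, $d_1$ with
\[
n_0d_1-d_0n_1=1\qquad\text{and}\qquad T<n_1\le T+n_0.
\]
Put $n_2=n-n_1$ and $d_2=d-d_1$. Then $n_0d_2-d_0n_2=-1$ and $n_2>T$. Both pairs $(n_i,d_i)$ are coprime, so they satisfy the hypotheses of Theorem A. Write the prescribed determinant as $\Lambda_1\otimes\Lambda_2$ with $\deg(\Lambda_i)=d_i$, and let $V_i$ be general of rank $n_i$ and determinant $\Lambda_i$. Then $V_i\otimes E$ has natural cohomology.

The number $\chi_0=\chi(V\otimes E)/m$ is a non-zero integer, and by the Riemann--Roch formula
\[
n_0\,\chi(V_1\otimes E)=n_1\chi_0+r,\qquad n_0\,\chi(V_2\otimes E)=n_2\chi_0-r.
\]
As $n_i>r$, both Euler characteristics have the sign of $\chi_0$. So the required vanishing holds for $V_1\oplus V_2$, and hence for a general stable bundle with the same rank and determinant. \qed

\subsection{Syzygies of a general vector bundle}
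Let $C\subset\PP^t$ be embedded by the complete linear system of a line bundle $\kO(1)$ of degree $e\ge2g+1$. Denote by $K_{p,q}(V)$ the Koszul cohomology groups of the graded module $\bigoplus_jH^0\bigl(V(j)\bigr)$. Their dimensions are the graded Betti numbers of this module. Replacing $V$ by a twist, we may assume that $-ne<\chi(V)\le0$.

\begin{corollary}\label{C:syz}
Let $n>4^{t-1}$, and let $V$ be a general stable bundle of rank $n$ with any prescribed determinant, normalized as above. For $0\le p\le t$ put
\[
\chi_p=\binom tp\Bigl(\chi(V)+ne-\frac{nep}{t}\Bigr).
\]
Then $\dim K_{p,1}(V)=\max(\chi_p,0)$ and $\dim K_{p-1,2}(V)=\max(-\chi_p,0)$.
\end{corollary}

\begin{proof}
Let $R$ be the kernel of $H^0\bigl(\kO(1)\bigr)\otimes\kO\to\kO(1)$. It has rank $t$ and degree $-e$, and it is stable \cite{EL}. So $\bigwedge^pR$ is semistable, of rank at most $2^t$.

By Theorem A with $r=1$, we have $H^0(V)=0=H^1\bigl(V(1)\bigr)$. The description of Koszul cohomology by kernel bundles \cite[Chapter 2]{AN} then gives
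\[
K_{p,1}(V)\cong H^0\bigl(V\otimes\textstyle\bigwedge^pR\otimes\kO(1)\bigr),\qquad
K_{p-1,2}(V)\cong H^1\bigl(V\otimes\textstyle\bigwedge^pR\otimes\kO(1)\bigr).
\]
This bundle has Euler characteristic $\chi_p$. Since $t\ge2$, we have $n>4^{t-1}\ge2^t$, so it has natural cohomology by Theorem A.
\end{proof}

\begin{remark}
The corresponding statement for $n=1$ can fail for curves of large degree. This is the source of the counterexamples to the Minimal Resolution Conjecture found by Farkas, Musta\c{t}\u{a} and Popa \cite{FMP}.
\end{remark}

\section{General presentations over finite dimensional algebras}\label{S:alg}

For a morphism of projective modules $\partial:P_1\to P_0$ and a module $F$, let
\[
\partial^*_F:\ \Hom_A(P_0,F)\lar\Hom_A(P_1,F)
\]
be the induced map. Thus $\hom(\theta,M)$ is the minimum of $\dim\ker(\partial_M^*)$ over all $\partial:P_-\to P_+$. We first recall that a common summand does not affect this number, cf.~\cite{DF}.

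\begin{lemma}\label{L:summand}
For any projective module $R$, the number $\hom(\theta,M)$ is also the minimum of $\dim\ker(\partial_M^*)$ over all $\partial:P_-\oplus R\to P_+\oplus R$.
\end{lemma}

\begin{proof}
For general $\partial$, the component $R\to R$ is invertible. By row and column operations, $\partial$ is then isomorphic to $\bar\partial\oplus\mathrm{id}_R$ for some $\bar\partial:P_-\to P_+$. Every $\bar\partial$ arises in this way.
\end{proof}

\noindent
\emph{Proof of Theorem C}. Choose $n\ge2$ larger than all $\theta_j$, and larger than $|\theta(x)|$ for all $0\le x\le c\cdot\udim M$. Put $W=\kk^n$ and $N_j=n-\theta_j$. By Lemma \ref{L:summand}, we may work with
\[
P_0=W\otimes A\qquad\text{and}\qquad P_1=\bigoplus_j(Ae_j)^{N_j}.
\]

\medskip
\noindent
\underline{Step 1}. A morphism $Ae_j\to P_0$ is the same as an element of $W\otimes e_jA$. Hence, up to rescaling of the summands of $P_1$, a general $\partial$ is a general point of
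\[
X=\prod_{j=1}^s\PP(W\otimes e_jA)^{N_j},
\]
where $\PP$ now denotes the space of lines. The maps $\partial_M^*$ form a morphism of vector bundles
\[
\Phi:\ W^*\otimes M\otimes\kO\lar\bigoplus_{j=1}^s\bigoplus_{i=1}^{N_j}e_jM\otimes\kO_{j,i}(1).
\]
It is equivariant under $\GL(W)$ and under the permutations of the factors with the same index $j$. A class in $\Pic(X)$ which is invariant under these permutations will be viewed as a vector in $\ZZ^s$.

Let $\kU=\ker(\Phi)$ and $c_1(\kU)=-a$. We have $a\ge0$ by Lemma \ref{L:const}. The sheaf $\coker(\Phi)$ is globally generated, so its first Chern class $\udim M-a$ is non-negative. Hence $0\le a\le\udim M$.

\medskip
\noindent
\underline{Step 2}. Fix $j$, and let $\kG$ be the image of the evaluation map
\[
\kU\otimes e_jP_0\lar e_jM\otimes\kO.
\]
It has rank at most $c$. Write $c_1(\kG)=-\delta$ with $\delta\in\ZZ^s$ and $\delta\ge0$.

Take a general line in one of the factors with index $l$, the other coordinates being general. By homogeneity, it avoids any given subset of codimension two. On this line, $\kU$ is a subbundle of degree $-a_l$ of a trivial bundle, so all its summands have degree at least $-a_l$. The same is then true for the summands of $\kG$, which is a quotient of a sum of copies of $\kU$. Thus $\delta_l\le c\,a_l$, and
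\[
0\le\delta\le c\cdot\udim M.
\]

The scalars in $\GL(W)$ act trivially on $\kG$. As in Lemma \ref{L:congr}, this implies that $n$ divides $\sum_lN_l\delta_l$, and hence divides $\theta(\delta)$. By the choice of $n$ we get $\theta(\delta)=0$. Our hypothesis gives $\delta=0$, so the general fiber of $\kG$ is constant by Lemma \ref{L:const}.

\medskip
\noindent
\underline{Step 3}. Since $j$ was arbitrary, the submodule
\[
F=\sum_{u\in\ker(\partial_M^*)}\mathrm{im}(u)\ \subseteq\ M
\]
is the same for all general $\partial$. Clearly $\ker(\partial_F^*)=\ker(\partial_M^*)$.

Let $\partial$ be general, $u\in\ker(\partial_F^*)$ and $\partial'\in\Hom_A(P_1,P_0)$. The rank of $\partial_F^*$ is constant near $\partial$, so there exists $u'\in\Hom_A(P_0,F)$ with
\[
(u+\varepsilon u')(\partial+\varepsilon\partial')\equiv0\pmod{\varepsilon^2}.
\]
Hence $u\partial'$ lies in the image of $\partial_F^*$. The morphisms $u$ jointly surject onto $F$ and $P_1$ is projective, so the compositions $u\partial'$ span $\Hom_A(P_1,F)$. Therefore $\partial_F^*$ is surjective and
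\[
\hom(\theta,M)=\dim\ker(\partial_F^*)=\theta(\udim F).
\]
For any other submodule $F'$ we have $\hom(\theta,M)\ge\dim\ker(\partial_{F'}^*)\ge\theta(\udim F')$. This completes the proof. \qed

\medskip
\noindent
For Kronecker quivers, Theorem C computes the ranks of rectangular blow-ups of a space of matrices. The square blow-ups were treated by Derksen and Makam \cite{DM}.

\begin{corollary}\label{C:matrix}
Let $Y_1,\dots,Y_t:\kk^a\to\kk^b$ be linear maps, and let $p$, $q$ be coprime positive integers with $\max(p,q)>\max(a,b)^2$. Then for general linear maps $Z_1,\dots,Z_t:\kk^p\to\kk^q$ we have
\[
\rk\Bigl(\sum_iY_i\otimes Z_i\Bigr)=\min_{U\subseteq\kk^a}\Bigl(p\,(a-\dim U)+q\dim\sum_iY_i(U)\Bigr).
\]
\end{corollary}

\begin{proof}
View $(Y_i)$ as a representation $M$ of the Kronecker quiver with $t$ arrows, and take $\theta=(p,-q)$. Then $\partial_M^*=\sum_iY_i\otimes Z_i$. The non-zero dimension vectors annihilated by $\theta$ are the positive multiples of $(q,p)$, and none of them is bounded by $\max(a,b)\cdot(a,b)$. So Theorem C applies.
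\end{proof}

\begin{example}
The hypothesis of Theorem C cannot be dropped. Let $Y_1,Y_2,Y_3$ be a basis of the space of skew-symmetric $3\times3$ matrices, and let $p=q=1$. Then the left-hand side in Corollary \ref{C:matrix} equals $2$, whereas the right-hand side equals $3$.
\end{example}

\end{document}
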